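\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{Remark}[proposition]{Remark}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\disp}{disp}

\begin{document}

\title{Approximate fixed points of asymptotically nonexpansive maps:\\ a counterexample and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-map $T$ of a bounded closed convex set is asymptotically nonexpansive if the Lipschitz constants of its iterates are, in the limit, at most $1$. It has been an open question whether such a map must have approximate fixed points. We show that it need not, and for balls in the sup norm we find exactly where the property breaks down. If all iterates have Lipschitz constant below $3$, a damped balancing dynamics finds an $\epsilon$-fixed point in $O(1/\epsilon)$ rounds, whatever the dimension. For every $\lambda\ge3$, the unit ball of $C[0,1]$ carries a $\lambda$-Lipschitz map, with all higher iterates nonexpansive, that moves every point by at least $1-1/\lambda$. This is the largest value possible. We also give a positive result in arbitrary normed spaces.\\

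\noindent{\bf Keywords:} asymptotically nonexpansive map, approximate fixed point, minimal displacement, damping, sup norm.\\[3pt]
\noindent{\bf MSC classification:} 47H09, 47H10
\end{abstract}

\section{Introduction}

A nonexpansive (that is, $1$-Lipschitz) self-map of a bounded convex set may have no fixed point, but it always has approximate ones, and damped iteration finds them. Bayati, Borgs, Chayes, Kanoria and Montanari \cite{BBCKM} built their analysis of bargaining on networks on this fact. Their agents compute best alternatives as maxima, split the remaining surplus equally, and move part of the way towards the result. The update is nonexpansive in the sup norm, and the resulting dynamics has two attractive features.

\emph{Universality.} It needs no compactness, smoothness or strict convexity to reach approximate fixed points.

\emph{Independence of dimension.} The number of rounds depends on the accuracy, and not on the number of coordinates.

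We ask how much of this survives when a map is nonexpansive only in the long run. Let $C$ be a nonempty bounded convex subset of a real normed space, and let $T:C\to C$ be Lipschitz. Put
\[
L_n=\max\{1,\Lip(T^n)\},\qquad \disp(T)=\inf_{x\in C}\|Tx-x\| .
\]
Following Goebel and Kirk \cite{GK}, we call $T$ \emph{asymptotically nonexpansive} if $L_n\to1$. A point $x$ is an \emph{$\epsilon$-fixed point} if $\|Tx-x\|\le\epsilon$, and $\disp(T)$ is the \emph{minimal displacement}. The problem we settle is the following.

\begin{quote}
\emph{Is $\disp(T)=0$ for every asymptotically nonexpansive self-map of a bounded closed convex subset of a Banach space?}
\end{quote}

Two examples illustrate the definitions. Write $\clip(z;u,v)=\min\{\max\{z,u\},v\}$ for $u\le v$. On the square $[-1,1]^2$, the map $(x_1,x_2)\mapsto(\clip(\lambda x_2;-1,1),0)$ has Lipschitz constant $\lambda$, while its square is constant. So $L_1$ can be arbitrarily large. On the unit ball of $C[0,1]$, the map $(Tx)(s)=\clip(x(s)+2s-1;-1,1)$ is nonexpansive, and a fixed point would have to jump from $-1$ to $1$ at $s=1/2$. So exact fixed points cannot be expected.

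\subsection{Related work}

Ishikawa \cite{Ishikawa} proved that damped iteration of a nonexpansive map produces approximate fixed points. The quantitative version used in \cite{BBCKM} is due to Baillon and Bruck.

\begin{proposition}[\cite{BB}; see also \cite{CSV}]\label{prop:BB}
Let $R:C\to C$ be nonexpansive, $\kappa\in(0,1)$, $x^0\in C$, and $x^{t+1}=(1-\kappa)x^t+\kappa Rx^t$. Then, for $t\ge1$,
\[
\|Rx^t-x^t\|\le\frac{\diam C}{\sqrt{\pi\kappa(1-\kappa)t}} .
\]
\end{proposition}

If $C$ is a unit ball and $T$ is $\lambda$-Lipschitz with $\lambda\ge 1$, we can apply this to $R=T/\lambda$. This gives Goebel's bound \cite{Goebel73}
\begin{equation}\label{eq:goebel}
\disp(T)\le1-1/\lambda .
\end{equation}
Lin and Sternfeld \cite{LS} showed that every noncompact closed convex subset of a Banach space carries a Lipschitz map with positive minimal displacement. Their theorem says nothing about the iterates.

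Asymptotically nonexpansive maps have fixed points under geometric assumptions on the space. Examples are uniform convexity \cite{GK}, uniform normal structure \cite{KX}, and the super fixed point property \cite{Wis}. Schu \cite{Schu} studied damped iterations for these maps in uniformly convex spaces, assuming $\sum_n(L_n-1)<\infty$.

The closest result to ours is Khamsi's theorem \cite{Khamsi} that $\disp(T)=0$ for asymptotically nonexpansive maps of bounded hyperconvex metric spaces. This covers the unit ball of $\ell_\infty$, but not that of $C[0,1]$. The general question is recorded as open in the 2026 paper of Barroso and da Silva \cite[Section 3.3]{BdS}.

\subsection{Our contribution}

We answer the question in the negative. The counterexample acts on the unit ball of $C[0,1]$, has $L_n=1$ for all $n\ge2$, and attains equality in \eqref{eq:goebel}. It requires $L_1\ge3$. We prove that this requirement is sharp: on the unit ball of any space $C(\Omega)$, an asymptotically nonexpansive map with all $L_n<3$ has approximate fixed points. In arbitrary normed spaces we reach the same conclusion when $\sum_n(L_n-1)<1/2$.

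In general normed spaces we use the approach of \cite{BBCKM} directly. We find a nonexpansive operator whose approximate fixed points are approximate solutions, and apply Proposition \ref{prop:BB}. For the sharp threshold we use a dynamics that resembles the bargaining update, with the points of an orbit in the role of an agent's neighbors. That dynamics needs its own convergence proof. Its last step refines Goebel's midpoint argument for Lipschitz involutions \cite{Goebel70}. The counterexample is designed to cancel exactly the gain made by this step. It is built as a tower of function spaces, in the spirit of Kat\v{e}tov's construction of the Urysohn space \cite{Katetov}.

\subsection{Outline of the paper}

Section \ref{sec:model} defines the dynamics, and Section \ref{sec:main} states the main results. Section \ref{sec:general} treats general normed spaces, and Section \ref{sec:disc} discusses what remains open. The main theorems are proved in Sections \ref{sec:conv} and \ref{sec:counter}. Appendix \ref{app} proves the estimate used in Section \ref{sec:general}.

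\section{Dynamical model}\label{sec:model}

Let $\Omega$ be a compact Hausdorff space and let $B$ be the closed unit ball of $C(\Omega)$, with the sup norm. Maxima, minima and $\clip$ act on functions pointwise. Let $T:B\to B$ be asymptotically nonexpansive, with $L_n<3$ for all $n$. Since $L_n\to1$, the number $\lambda=\sup_nL_n$ lies in $[1,3)$.

The state at time $t$ is a point $x^t\in B$, with $x^0$ arbitrary. We use the positive decreasing sequence of scales
\begin{equation}\label{eq:F}
F_0=2,\qquad F_{t+1}=F_t-\frac{3-\lambda}{96}F_t^2 .
\end{equation}
In round $t$ we write $F=F_t$ and set
\[
K=\Big\lfloor\frac{16}{F^2}\Big\rfloor,\qquad h=\frac F{12},\qquad \delta=\frac{(3-\lambda)h}{8},\qquad r_k=F\sqrt{|k|}-3h .
\]
Choose $n>K$ such that $L_m\le1+\delta/2$ for all $m\ge n-K$. As $\diam B\le 2$,
\begin{equation}\label{eq:deep}
\|T^mu-T^mv\|\le\|u-v\|+\delta\qquad(u,v\in B,\ m\ge n-K).
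\end{equation}
Put $x_k=T^{n+k}x^t$ for $|k|\le K$. The round has three steps.

\emph{Balancing.} Each neighbor $x_k$ of $x_0$ asks for a point within distance $r_k$ of itself. We take the strongest demand from below and from above, and split the difference:
\begin{equation}\label{eq:z}
\alpha=\max_{0<|k|\le K}(x_k-r_k),\qquad \beta=\min_{0<|k|\le K}(x_k+r_k),\qquad z=\frac{\alpha+\beta}2 .
\end{equation}

\emph{Damping.} Each coordinate of $x_0$ moves towards $z$, by at most $2h$:
\begin{equation}\label{eq:y}
y=\clip(z;\,x_0-2h,\,x_0+2h).
\end{equation}

\emph{Settling.} Let $b=T^nx_0$, $b'=T^ny$ and $z'=T^nz$. The new state is as close to $z'$ as it can be while staying within $h+\delta$ of both $b$ and $b'$:
\begin{equation}\label{eq:update}
x^{t+1}=\clip\big(z';\ \max\{b,b'\}-h-\delta,\ \min\{b,b'\}+h+\delta\big).
\end{equation}
We check in Section \ref{sec:conv} that these points are well defined and belong to $B$.

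\begin{Remark}
Apart from evaluations of $T$, every operation acts on one coordinate at a time. A round uses $O(n)$ evaluations, so its cost depends on how fast $L_m$ tends to $1$.
\end{Remark}

\subsection{An example}

Let $\Omega$ be a single point, so that $B=[-1,1]$, and let $Tx=-x$ and $x^0=1$. Plain iteration oscillates forever. In the first round we have $K=4$, $h=1/6$ and $\delta=1/24$. Taking $n$ even gives $x_k=(-1)^k$. Balancing yields $z=1-\sqrt2$, and damping yields $y=2/3$. The interval in \eqref{eq:update} is $[19/24,21/24]$, so $x^1=19/24$. The displacement has dropped from $2$ to $19/12$.

\section{Main results: Convergence and its threshold}\label{sec:main}

Our first result shows that the dynamics converges at a rate that depends only on $\lambda$.

\begin{theorem}\label{thm:conv}
Let $B$ be the closed unit ball of $C(\Omega)$, and let $T:B\to B$ be asymptotically nonexpansive with $\lambda=\sup_nL_n<3$. For every $x^0\in B$ and $t\ge1$, the dynamics \eqref{eq:z}--\eqref{eq:update} satisfies
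\[
\|Tx^t-x^t\|\le\frac{96}{(3-\lambda)\,t}.
\]
In particular, $\disp(T)=0$.
\end{theorem}

The bound degenerates as $\lambda$ approaches $3$. The next theorem shows that no other method can do better, and answers the question in the introduction.

\begin{theorem}\label{thm:counter}
Let $B$ be the closed unit ball of $C[0,1]$ and let $\lambda\ge3$. There is a map $T:B\to B$ such that:

(a) $T$ is $\lambda$-Lipschitz;

(b) $T^n$ is nonexpansive for every $n\ge2$;

(c) $\|Tx-x\|\ge1-1/\lambda$ for every $x\in B$.
\end{theorem}

Together with \eqref{eq:goebel}, the two theorems determine the worst case for every $\lambda$.

\begin{corollary}
Let $\lambda\ge1$. Among asymptotically nonexpansive self-maps $T$ of the unit ball of $C[0,1]$ with $\sup_nL_n\le\lambda$,
\[
\max_T\ \disp(T)=\begin{cases}0&\text{if }\lambda<3,\\ 1-1/\lambda&\text{if }\lambda\ge3.\end{cases}
\]
\end{corollary}

Thus the worst case jumps from $0$ to $2/3$ at $\lambda=3$. Beyond that point it is the same as for arbitrary $\lambda$-Lipschitz maps. Since $C[0,1]$ embeds linearly and isometrically in $\ell_\infty$, we also see that Khamsi's theorem does not extend from the ball of $\ell_\infty$ to its closed convex subsets.

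\section{General normed spaces}\label{sec:general}

Now let $C$ be any bounded convex subset of a normed space. Maxima and minima are no longer available, and we replace them by an average along the orbit. Assume that
\[
\theta=\sum_{n\ge1}(L_n-1)<\frac12,\qquad\text{and put }\gamma=\frac12-\theta .
\]
Choose $M\ge1$ such that $\tau=\sum_{n>M}(L_n-1)$ is at most $\gamma/2$. Let
\[
N=\lceil20M/\gamma\rceil,\qquad Qx=\frac1N\sum_{n=M+1}^{M+N}T^nx .
\]
Although $Q$ involves only late iterates, its approximate fixed points are approximate fixed points of $T$.

\begin{lemma}\label{lem:Q}
For every $x\in C$ we have $\|Tx-x\|\le(15N/\gamma)\,\|Qx-x\|$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{theorem}\label{thm:general}
Assume $\theta<1/2$. Fix $x^0\in C$ and $\kappa\in(0,1)$. Let $Rx=(1-\tau/N)Qx+(\tau/N)x^0$ and $x^{t+1}=(1-\kappa)x^t+\kappa Rx^t$. Then, for $t\ge1$,
\[
\|Tx^t-x^t\|\le\frac{15\diam C}{\gamma}\Big(\tau+\frac{N}{\sqrt{\pi\kappa(1-\kappa)t}}\Big).
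\]
In particular, $\disp(T)=0$.
\end{theorem}

\begin{proof}
The map $Q$ is $(1+\tau/N)$-Lipschitz, so $R$ is nonexpansive. Also $\|Qx-Rx\|\le(\tau/N)\diam C$. The bound follows from Proposition \ref{prop:BB} and Lemma \ref{lem:Q}. For the last claim, let $t\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}

The number $3$ has a simple explanation. In the coordinates that matter, damping shortens distances along the orbit by $2h$, and settling shortens them by a further $h$. The new state lies about $h$ away from late iterates, and an early iterate of $T$ can magnify this to $\lambda h$. The net gain is $(3-\lambda)h$. The same balance appears in Lemma \ref{lem:disp} below, where it prevents any progress.

We have located the threshold exactly only for balls in the sup norm. For general convex sets, Theorems \ref{thm:counter} and \ref{thm:general} place the critical value of $\theta$ between $1/2$ and $2$. In particular, summability of $L_n-1$ is not enough. We do not know this critical value. Nor do we know whether a general convex set can carry a counterexample with $\sup_nL_n<3$, or whether the set can be weakly compact.

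\section{Convergence of the dynamics: Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We control the whole orbit at once, by proving inductively that
\begin{equation}\label{eq:inv}
\|T^kx^t-x^t\|\le F_t\sqrt k\qquad\text{for all }k\ge1 .
\end{equation}
This holds for $t=0$ because $F_0=2$. Assume it for some $t$, and use the notation of round $t$. By \eqref{eq:deep},
\begin{equation}\label{eq:orbit}
\|x_j-x_k\|\le F\sqrt{|j-k|}+\delta\qquad(|j|,|k|\le K).
\end{equation}

\begin{lemma}\label{lem:balance}
The points $z$ and $y$ belong to $B$, and for $0<|k|\le K$,
\[
\|z-x_k\|\le r_k,\qquad \|y-x_k\|\le F\sqrt{|k|}-2h+\delta .
\]
\end{lemma}

\begin{proof}
The function $\sqrt u+\sqrt v-\sqrt{u+v}$ increases in each variable, so it is at least $2-\sqrt2$ for $u,v\ge1$. Also $6h+\delta\le F/2+F/48<(2-\sqrt2)F$. Hence \eqref{eq:orbit} gives $\|x_j-x_k\|\le r_j+r_k$ for nonzero $j,k$. It follows that $\alpha\le z\le\beta$, which is the first inequality.

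Since $r_k\ge r_1$, we have $-1-r_1\le\alpha\le1-r_1$ and $-1+r_1\le\beta\le1+r_1$. Thus $z\in B$. The function $y$ lies pointwise between $x_0$ and $z$, so $y\in B$.

Fix a point of $\Omega$. If $y\le z$ there, then $y-x_k\le r_k$. Otherwise $y=x_0-2h$, and \eqref{eq:orbit} applies. In both cases $y-x_k\le F\sqrt{|k|}-2h+\delta$. The bound on $x_k-y$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:gain}
The point $a=x^{t+1}$ is well defined and belongs to $B$. For $1\le k\le K$,
\[
\|T^ka-a\|\le F\sqrt k-\frac{(3-\lambda)F}{24}.
\]
\end{lemma}

\begin{proof}
Put $g=h+\delta$. By \eqref{eq:deep}, $\|b-b'\|\le2h+\delta\le2g$. So the interval in \eqref{eq:update} contains $(b+b')/2$, and $a$ lies pointwise between this midpoint and $z'$. Hence $a\in B$. Moreover $a$ is within $g$ of both $b$ and $b'$, so
\begin{equation}\label{eq:lip}
\|T^ka-T^kb\|\le\lambda g,\qquad\|T^ka-T^kb'\|\le\lambda g .
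\end{equation}
Note that $T^kb=T^nx_k$, $T^kb'=T^{n+k}y$ and $b=T^{n+k}x_{-k}$. Lemma \ref{lem:balance} and \eqref{eq:deep} therefore give
\begin{gather}
\|T^kb-z'\|\le F\sqrt k-3h+\delta,\label{eq:target}\\
\max\big\{\|T^kb-b'\|,\ \|T^kb'-b\|\big\}\le F\sqrt k-2h+2\delta .\label{eq:cross}
\end{gather}

Fix a point of $\Omega$. If $a\ge z'$ there, then \eqref{eq:lip} and \eqref{eq:target} yield
\[
T^ka-a\le\lambda g+T^kb-z'\le F\sqrt k-(3-\lambda)h+(\lambda+1)\delta .
\]
If $a<z'$, then $a=\min\{b,b'\}+g$. When the minimum is $b$, \eqref{eq:lip} and \eqref{eq:cross} yield
\[
T^ka-a\le\lambda g+T^kb'-b-g\le F\sqrt k-(3-\lambda)h+(\lambda+1)\delta .
\]
When the minimum is $b'$, exchange $b$ and $b'$ in this line. The bound on $a-T^ka$ is symmetric. Finally, $(\lambda+1)\delta\le4\delta=(3-\lambda)h/2$ and $h=F/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
If $k\le K$, then $F\sqrt k\le4$, and Lemma \ref{lem:gain} gives $\|T^kx^{t+1}-x^{t+1}\|\le F_{t+1}\sqrt k$. If $k>K$, then $F_{t+1}\sqrt k\ge F\sqrt k/2>2$, and the same inequality is trivial. This proves \eqref{eq:inv} for all $t$. By \eqref{eq:F}, $1/F_{t+1}\ge1/F_t+(3-\lambda)/96$. The theorem is the case $k=1$ of \eqref{eq:inv}.
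\end{proof}

\section{The counterexample: Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Fix $\lambda\ge3$ and put $c=1-1/\lambda$. We build a sequence of sup-norm balls, with two maps from each ball to the next. One is a nonlinear inclusion, which will become $T$. The other is a linear map $\iota$, along which we pass to the limit, so that it becomes the identity. The task is to keep the two maps at distance $c$ from each other.

\subsection{The tower}

We define sets $Y_0\subset Y_1\subset\cdots$ and a metric $d\le2$ on their union, such that each $Y_n$ is separable. Let $Y_0$ consist of two points at distance $2$.

Suppose $(Y_n,d)$ has been defined. Put $H_0=0$, and $H_n(a)=d(a,Y_{n-1})$ for $n\ge1$. For $a,b\in Y_n$ let
\begin{align}
q_n(a,b)&=\min\{d(a,b),\ H_n(a)+H_n(b)\},\nonumber\\
\rho_n(a,b)&=\min\{2,\ d(a,b)+(\lambda-1)q_n(a,b)\}.\label{eq:rho}
\end{align}
Since $H_n$ is nonnegative and $1$-Lipschitz, $q_n$ is a pseudometric. Hence $\rho_n$ is a metric, and
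\begin{equation}\label{eq:compare}
d\le\rho_n\le\lambda d\ \text{ on }Y_n,\qquad \rho_n=d\ \text{ on }Y_{n-1}\quad(n\ge1\text{ in the latter}).
\end{equation}

Let $\Omega_n$ be the set of functions $f:Y_n\to[-1,1]$ that are $1$-Lipschitz for $\rho_n$. Under pointwise convergence it is compact, and it is metrizable because $Y_n$ is separable. Let $Y_{n+1}$ be the closed unit ball of $C(\Omega_n)$, and write $\|\cdot\|_{n+1}$ for the norm of this space. We identify $a\in Y_n$ with the evaluation $f\mapsto f(a)$, which belongs to $Y_{n+1}$. Testing on $f=\rho_n(b,\cdot)-1$ shows that
\begin{equation}\label{eq:embed}
\|a-b\|_{n+1}=\rho_n(a,b)\qquad(a,b\in Y_n).
\end{equation}
The identification is not linear. In an expression $\|a-b\|_m$, the difference is always taken in $C(\Omega_{m-1})$.

For $u,v\in Y_{n+1}$ define
\begin{equation}\label{eq:d}
d(u,v)=\min\Big\{\|u-v\|_{n+1},\ \inf_{a,b\in Y_n}\big[\|u-a\|_{n+1}+d(a,b)+\|b-v\|_{n+1}\big]\Big\}.
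\end{equation}
On $Y_n$ the distance \eqref{eq:embed} dominates $d$. So in any chain of norm steps and $d$-steps, the part between the first and last visits to $Y_n$ can be replaced by one $d$-step at no extra cost. It follows that \eqref{eq:d} satisfies the triangle inequality and extends $d$. By \eqref{eq:compare}, it lies between $\|u-v\|_{n+1}/\lambda$ and $\|u-v\|_{n+1}$. It is therefore a separable metric bounded by $2$, and the recursion is complete.

Two consequences of \eqref{eq:d} will be used. For $a\in Y_n$ and $v\in Y_{n+1}$,
\begin{equation}\label{eq:exit}
d(a,v)=\inf_{b\in Y_n}\big[d(a,b)+\|b-v\|_{n+1}\big],\qquad H_{n+1}(v)=\inf_{b\in Y_n}\|b-v\|_{n+1}.
\end{equation}

\begin{lemma}\label{lem:iota}
There is a $d$-nonexpansive self-map $\iota$ of $\bigcup_nY_n$ that swaps the two points of $Y_0$ and sends each $Y_n$ into $Y_{n+1}$, with the following property. For each $n\ge0$, the formula $p_nf=f\circ\iota|_{Y_n}$ defines a continuous map $p_n:\Omega_{n+1}\to\Omega_n$, and
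\begin{equation}\label{eq:iota}
\iota u=u\circ p_n\qquad(u\in Y_{n+1}).
\end{equation}
In particular, $\|\iota u-\iota v\|_{n+2}\le\|u-v\|_{n+1}$ for $u,v\in Y_{n+1}$.
\end{lemma}

\begin{proof}
Suppose $\iota$ is defined and $d$-nonexpansive on $Y_n$. Then $H_{n+1}(\iota a)\le H_n(a)$ for $a\in Y_n$. For $n\ge1$ this follows from $\iota Y_{n-1}\subset Y_n$, and for $n=0$ both sides vanish. By \eqref{eq:rho}, $\rho_{n+1}(\iota a,\iota b)\le\rho_n(a,b)$. So $p_n$ maps $\Omega_{n+1}$ into $\Omega_n$, and it is clearly continuous.

Define $\iota$ on $Y_{n+1}$ by \eqref{eq:iota}. This sends evaluation at $a\in Y_n$ to evaluation at $\iota a$, so it extends the previous map. Applying $\iota$ to $u,v,a,b$ increases none of the terms in \eqref{eq:d}. Hence the extension is $d$-nonexpansive.
\end{proof}

\subsection{Lower bounds on the displacement}

We first handle points that are far from the previous level.

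\begin{lemma}\label{lem:high}
For $n\ge1$ and $a\in Y_n$,
\[
\|a-\iota a\|_{n+1}\ge c\,\min\{1,\lambda H_n(a)\}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\|a-\iota a\|_{n+1}$, $H=H_n(a)$ and $m=\min\{1,\lambda H\}$. For $b\in Y_n$, both $d(a,b)$ and $q_n(a,b)$ are at least $\min\{d(a,b),H\}$. By \eqref{eq:d} and \eqref{eq:exit}, this is at least $\min\{\|a-b\|_n,H\}$. Hence
\begin{equation}\label{eq:expand}
\rho_n(a,b)\ge\min\{m,\ \lambda\|a-b\|_n\}.
\end{equation}

For $0\le j\le n$ let $Z_j=\iota^{n-j}Y_j\subset Y_n$, and set
\[
e_j=\inf_{b\in Z_j}\|a-b\|_n,\qquad e_j'=\inf_{b\in Z_j}\|a-\iota b\|_{n+1}.
\]
Then $e_n=0$, and $e_j'\le\Delta+e_j$ by Lemma \ref{lem:iota}.

We now bound $e_j'$ from below. The set $\iota Z_0=Y_0$ lies in $Y_{n-1}$, so $e_0'\ge m$ by \eqref{eq:embed} and \eqref{eq:expand}. Let $j\ge1$. By \eqref{eq:iota}, an element of $\iota Z_j$ has the form
\[
f\mapsto u\big(f\circ\iota^{n+1-j}|_{Y_{j-1}}\big),\qquad u\in Y_j .
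\]
It thus depends only on the restriction of $f\in\Omega_n$ to $Z_{j-1}$. In particular it takes the same value at the two functions $f_\pm=\pm\min\{1,\rho_n(\cdot,Z_{j-1})\}$. One of the numbers $f_\pm(a)$ differs from this value by at least $f_+(a)$. Using \eqref{eq:expand}, we get $e_j'\ge\min\{m,\lambda e_{j-1}\}$. Altogether,
\[
e_0\ge m-\Delta,\qquad e_j\ge\min\{m,\lambda e_{j-1}\}-\Delta\quad(1\le j\le n).
\]
If $\Delta<cm$, induction gives $e_j>m/\lambda$ for every $j$. This contradicts $e_n=0$.
\end{proof}

The next lemma is the only place where $\lambda\ge3$ is needed.

\begin{lemma}\label{lem:disp}
For every $u\in\bigcup_nY_n$ we have $d(u,\iota u)\ge c$.
\end{lemma}

\begin{proof}
On $Y_0$ the distance is $2$. Let $n\ge1$ and assume the claim on $Y_{n-1}$. We first show that
\begin{equation}\label{eq:norm}
\|a-\iota a\|_{n+1}\ge c\qquad(a\in Y_n).
\end{equation}
By Lemma \ref{lem:high} we may assume $H=H_n(a)<1/\lambda$. Take $b\in Y_{n-1}$ with $s=\|a-b\|_n<1/\lambda$. Since $1/\lambda\le c/2$,
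\[
d(a,\iota b)\ge d(b,\iota b)-s\ge c-s\ge H .
\]
Hence $q_n(a,\iota b)\ge H$. As $\lambda-1\ge2$ and $c-s+2H\le2$, we obtain $\rho_n(a,\iota b)\ge c-s+2H$. Therefore
\[
\|a-\iota a\|_{n+1}\ge\rho_n(a,\iota b)-\|\iota b-\iota a\|_{n+1}\ge c-2s+2H .
\]
By \eqref{eq:exit}, $s$ can be taken arbitrarily close to $H$. This proves \eqref{eq:norm}.

Now let $u\in Y_n$. By \eqref{eq:exit}, it suffices to show that $d(u,a)+\|a-\iota u\|_{n+1}\ge c$ for every $a\in Y_n$. By \eqref{eq:d},
\[
d(u,a)\ge\min\Big\{\|u-a\|_n,\ \inf_{b\in Y_{n-1}}\big[\|u-b\|_n+d(b,a)\big]\Big\}.
\]
For the first term, Lemma \ref{lem:iota} and \eqref{eq:norm} give
\[
\|u-a\|_n+\|a-\iota u\|_{n+1}\ge\|\iota u-\iota a\|_{n+1}+\|a-\iota u\|_{n+1}\ge c .
\]
For the second, the induction hypothesis gives
\[
\|u-b\|_n+d(b,a)+\|a-\iota u\|_{n+1}\ge d(\iota u,\iota b)+d(b,a)+d(a,\iota u)\ge d(b,\iota b)\ge c .\qedhere
\]
\end{proof}

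\subsection{Passing to the limit}

We will move the construction to $C[0,1]$ by means of Milutin's lemma \cite{Pel}. It implies that, for each nonempty compact metrizable $\Omega$, the space $C(\Omega)$ is linearly isometric to the range of a norm-one projection on the continuous functions on the Cantor set. Composing with linear interpolation across the gaps of the Cantor set, and with restriction, gives the following form.

\begin{proposition}\label{prop:milutin}
For each nonempty compact metrizable $\Omega$ there are linear operators $J:C(\Omega)\to C[0,1]$ and $P:C[0,1]\to C(\Omega)$, both of norm one, such that $PJ$ is the identity.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\Omega$ be the inverse limit of $(\Omega_n,p_n)$, with projections $\pi_n$. It is nonempty, compact and metrizable. For $n\ge1$ and $u\in Y_n$, put $[u]_n=u\circ\pi_{n-1}\in C(\Omega)$. By \eqref{eq:iota}, $[u]_n=[\iota u]_{n+1}$.

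Let $D$ be the set of all these functions. Any two of them can be written with the same index $n$. By the Stone--Weierstrass theorem and truncation, $D$ is dense in the unit ball of $C(\Omega)$. The set $\pi_{n-1}(\Omega)$ is the decreasing intersection of the compact images of $\Omega_{n-1+k}$ in $\Omega_{n-1}$. Hence
\begin{equation}\label{eq:limit}
\big\|[u]_n-[v]_n\big\|=\lim_{k\to\infty}\|\iota^ku-\iota^kv\|_{n+k}.
\end{equation}

For $m\ge1$ and $a,b\in Y_m$, it follows from \eqref{eq:compare}, \eqref{eq:embed} and \eqref{eq:d} that
\[
\|a-b\|_{m+1}\le\lambda\|a-b\|_m,\qquad \|a-b\|_{m+j}=d(a,b)\le\|a-b\|_m\quad(j\ge2).
\]
Take $a=\iota^ku$, $b=\iota^kv$ and $m=n+k$, and let $k\to\infty$. We obtain
\begin{align}
\big\|[u]_{n+1}-[v]_{n+1}\big\|&\le\lambda\big\|[u]_n-[v]_n\big\|,\label{eq:one}\\
\big\|[u]_{n+j}-[v]_{n+j}\big\|&\le\big\|[u]_n-[v]_n\big\|\qquad(j\ge2).\label{eq:two}
\end{align}

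Define $S:D\to D$ by $S[u]_n=[u]_{n+1}$. Replacing $(u,n)$ by $(\iota u,n+1)$ changes neither side, so \eqref{eq:one} shows that $S$ is well defined and $\lambda$-Lipschitz. By \eqref{eq:two}, $S^j$ is nonexpansive for $j\ge2$. By \eqref{eq:limit} and Lemma \ref{lem:disp},
\[
\big\|S[u]_n-[u]_n\big\|=\big\|[u]_{n+1}-[\iota u]_{n+1}\big\|\ge\inf_k d(\iota^ku,\iota^{k+1}u)\ge c .
\]
These three properties pass to the continuous extension of $S$ to the unit ball of $C(\Omega)$.

Finally, let $T=JSP$ on the unit ball of $C[0,1]$, with $J$ and $P$ from Proposition \ref{prop:milutin}. Then $T^n=JS^nP$, which gives (a) and (b). Part (c) follows from
\[
\|Tx-x\|\ge\|P(Tx-x)\|=\|S(Px)-Px\|\ge c .\qedhere
\]
\end{proof}

\appendix

\section{Approximate fixed points of $Q$: Proof of Lemma \ref{lem:Q}}\label{app}

Let $\epsilon=\|Qx-x\|$ and $I=\{M+1,\dots,M+N\}$. For $1\le k\le M+N$ put $\psi(k)=\|T^kx-x\|/L_k$. Define $A$ and $E\ge0$ by
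\[
A=\max_{k\in I}\psi(k),\qquad A+E=\max_{1\le k\le M+N}\psi(k).
\]
For $n\in I\setminus\{k\}$, we have $L_{\min\{k,n\}}\le L_kL_n$, and therefore
\[
\|T^kx-T^nx\|\le L_k\,w_{kn}\,\psi(|n-k|),\qquad\text{where } w_{kn}=L_nL_{|n-k|}.
\]
By convexity of the norm,
\[
N\psi(k)\le N\epsilon+\sum_{n\in I\setminus\{k\}}w_{kn}\,\psi(|n-k|).
\]

Every $L_j$ is at most $3/2$, so $w_{kn}\le L_{|n-k|}+2(L_n-1)$. Each value of $|n-k|$ occurs at most twice. Thus
\[
\sum_{n\in I\setminus\{k\}}w_{kn}\le|I\setminus\{k\}|+2\theta+2\tau\le|I\setminus\{k\}|+1-\gamma .
\]
The terms with $|n-k|\le M$ have total weight at most $2M\cdot9/4\le5M$. In all other terms $|n-k|\in I$. Consequently
\begin{equation}\label{eq:maxp}
N\psi(k)\le N\epsilon+\big(|I\setminus\{k\}|+1-\gamma\big)A+5ME .
\end{equation}

Apply \eqref{eq:maxp} at a $k$ with $\psi(k)=A+E$. This gives $(N-5M)E\le N\epsilon+A$. Since $N\ge40M$, we get $E\le2\epsilon+2A/N$. Next apply \eqref{eq:maxp} at a $k\in I$ with $\psi(k)=A$. Now $|I\setminus\{k\}|=N-1$, so
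\[
\gamma A\le N\epsilon+5ME\le(N+10M)\epsilon+\frac{10M}NA\le2N\epsilon+\frac\gamma2A .
\]
Hence $A\le4N\epsilon/\gamma$, and $A+E\le2A+2\epsilon\le10N\epsilon/\gamma$. We conclude that $\|Tx-x\|=L_1\psi(1)\le15N\epsilon/\gamma$. \qed

\end{document}
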